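\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{geometry}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{The no shrinking breather theorem without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Perelman's no shrinking breather theorem \cite{perelman} was extended to complete Ricci flows with bounded curvature by Y.~Zhang \cite{yzhang}, and to those with Ricci curvature bounded from below by Cheng and Zhang \cite{chengzhang}. We prove it for all complete Ricci flows. The same argument shows that every complete shrinking Ricci soliton is gradient. We also show that the steady analogues of both statements fail in every dimension $n\geq 7$, even when the curvature is bounded.

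\section{Introduction}

The Ricci flow $\partial_tg=-2Ric$ induces a dynamical system on the space of metrics modulo diffeomorphisms and scalings. Its closed orbits are the breathers and its rest points are the solitons. In this note manifolds are connected, and flows are smooth up to the endpoints of their time intervals. A flow is called complete if each of its time slices is complete.

\begin{Definition}
A Ricci flow $(M,g(t))_{t\in[t_1,t_2]}$, where $t_1<t_2$, is a breather if $\phi^*g(t_2)=\alpha g(t_1)$ for a diffeomorphism $\phi$ of $M$ and a constant $\alpha>0$. It is shrinking if $\alpha<1$, steady if $\alpha=1$, and expanding if $\alpha>1$.
\end{Definition}

\begin{Definition}
A Ricci soliton is a Riemannian manifold $(M,g)$ together with a smooth vector field $X$ such that
\[
Ric+\tfrac12\Lie_Xg=\tfrac{\lambda}{2}g.
\]
It is shrinking if $\lambda=1$, steady if $\lambda=0$, and expanding if $\lambda=-1$. It is complete if $g$ is complete, and gradient if $Ric+\nabla^2f=\frac\lambda2g$ for some smooth function $f$.
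\end{Definition}

A soliton whose vector field is complete generates a self-similar Ricci flow, its \emph{canonical form}. For a shrinking gradient soliton this flow is $-t\,\Phi_{-\log(-t)}^*g$, $t<0$, where $\Phi_s$ is the flow of $\nabla f$.

\begin{Theorem}[Perelman \cite{perelman}]
Every breather on a closed manifold is the canonical form of a gradient Ricci soliton.
\end{Theorem}

For noncompact shrinking breathers, this conclusion was obtained under additional hypotheses by Q.~S.~Zhang \cite{qzhang} and by Lu and Zheng \cite{luzheng}. Y.~Zhang \cite{yzhang} proved it assuming only bounded curvature. The strongest earlier result known to us is that of Cheng and Zhang \cite{chengzhang}, who assume a lower bound for the Ricci curvature. Our main theorem removes this assumption. To state it precisely, note that after a time translation and a parabolic scaling a shrinking breather has $t_1=-1$ and $t_2=-\alpha$.

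\begin{Theorem}\label{main}
Every complete shrinking breather is the canonical form of a shrinking gradient Ricci soliton. More precisely, if $t_1=-1$ and $t_2=-\alpha$, then there is a smooth function $f$ such that $Ric+\nabla^2f=\frac12g$ at $t=-1$ and
\[
g(t)=-t\,\Phi_{-\log(-t)}^*g(-1)\quad\text{for all }t\in[-1,-\alpha],
\]
where $\Phi_s$ is the flow of $\nabla^{g(-1)} f$. Moreover, $\Phi_{-\log\alpha}\circ\phi$ is an isometry of $g(-1)$ preserving $f$.
\end{Theorem}

Naber \cite{naber} proved that complete shrinking solitons with bounded curvature are gradient. In \cite{chengzhang} this is proved when $Ric$ is bounded from below and $X$ is complete, and it is remarked that the completeness of $X$ was not known in general. Neither hypothesis is needed.

\begin{Theorem}\label{soliton}
Every complete shrinking Ricci soliton $(M,g,X)$ is gradient. In fact $X=\nabla f+U$, where $U$ is a Killing field with $Uf=0$, and the vector field $X$ is complete.
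\end{Theorem}

Theorem \ref{main} does not extend to $\alpha>1$, since Topping \cite{topping} constructed complete expanding breathers that are not solitons. We show that it does not extend to $\alpha=1$ either. To our knowledge, the following examples are the first of their kind.

\begin{Theorem}\label{steady}
For every $n\geq7$, the manifold $\R^{n-2}\times S^2$ carries
\begin{enumerate}
\item[(a)] a complete steady breather with bounded curvature, two of whose time slices are not homothetic, so that it is not the canonical form of any soliton;
\item[(b)] a complete steady Ricci soliton with bounded curvature that is not gradient.
\end{enumerate}
\end{Theorem}

We make no claim about the steady case in dimensions below seven.

The proofs in \cite{yzhang,chengzhang} use the reduced distance, and the curvature hypotheses are needed there to control minimizing $\mathcal L$-geodesics. We use instead a periodic solution of the conjugate heat equation, and test it against bounded solutions of a heat equation for $1$-forms. The idea of controlling Perelman's energy in this dual way, with no curvature bound, is due to Huang and Peng \cite{huangpeng}, who used it to prove entropy monotonicity and pseudolocality for complete flows. We need a periodic and inhomogeneous version, which we prove from scratch. Section 2 contains the analytic tools. Theorems \ref{main} and \ref{soliton} are proved in Section 3, and Theorem \ref{steady} in Section 4.

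\section{Analysis on periodic flows}

The following notion lets us treat breathers and solitons together.

\begin{Definition}
A periodic flow on $M^n$ is a smooth family of complete metrics $g(s)$ and vector fields $X(s)$, $s\in\R$, such that for some $P>0$ and some diffeomorphism $\psi$ of $M$,
\begin{equation}\label{flow}
\partial_sg+\Lie_Xg=g-2Ric,\qquad g(s+P)=\psi^*g(s),\qquad X(s+P)=\psi^*X(s).
\end{equation}
The vector field $X$ is not assumed to be complete.
\end{Definition}

Fix a periodic flow, and let $\T$ be the quotient of $M\times\R$ by the map $\Theta(x,s)=(\psi(x),s-P)$. Tensors on $\T$ are understood to be spatial, and $\nabla$, $\Delta$, $\dv$ and norms refer to $g(s)$. The measure $dg(s)ds$ and the operators
\[
D=\partial_s+\Lie_X,\qquad \Box=D-\Delta,\qquad \Box^*=-D-\Delta+R-\tfrac n2
\]
descend to $\T$, and $\Box^*$ is the formal adjoint of $\Box$ on functions. Since the flow of $X$ exists locally, pointwise evolution equations may be computed as if $X=0$, with $D$ in place of $\partial_s$. For example,
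\begin{equation}\label{scalar}
\Box R=2|Ric|^2-R.
\end{equation}

Choose a smooth curve $p:\R\to M$ with $p(s)=\psi(p(s+P))$, and let $d(x,s)$ be the $g(s)$-distance from $p(s)$ to $x$. This is a function on $\T$. It is locally Lipschitz and proper, because closed $g(s_0)$-balls are compact and $g(s)\to g(s_0)$ smoothly on each of them as $s\to s_0$. Our first lemma is a smooth form of Perelman's estimate \cite[Lemma 8.3]{perelman}.

\begin{Lemma}\label{exhaustion}
There is a smooth proper function $\rho:\T\to[1,\infty)$ such that $|\nabla\rho|\leq2$ everywhere and $\Box\rho\geq1$ outside a compact set.
\end{Lemma}

\begin{proof}
We first construct upper barriers for $d$. Let $q=(x_0,s_0)$ satisfy $\ell:=d(q)>2$, and let $\gamma:[0,\ell]\to M$ be a unit speed minimizing $g(s_0)$-geodesic from $p(s_0)$ to $x_0$. For $(x,s)$ near $q$, extend $\exp_{x_0}^{-1}x$ and $\exp_{p(s_0)}^{-1}p(s)$ to parallel fields $E_x$ and $E_s'$ along $\gamma$, using $g(s_0)$ throughout. With $\chi(r)=\min\{r,1\}$, let $d_q(x,s)$ be the $g(s)$-length of the curve
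\[
r\mapsto\exp_{\gamma(r)}\big(\chi(r)E_x+(1-\chi(r))E_s'\big),
\]
which joins $p(s)$ to $x$. Then $d_q$ is smooth near $q$, $d_q\geq d$, $d_q(q)=\ell$, and $|\nabla d_q|(q)=1$. For any vector field $W$, the first and second variation formulas give, at $q$,
\begin{align}
(\partial_s+W)d_q&=\frac12\int_0^\ell(\partial_sg+\Lie_Wg)(\gamma',\gamma')\,dr+\langle W-\dot p,\gamma'(0)\rangle,\label{first}\\
\Delta d_q&=n-1-\int_0^\ell\chi^2Ric(\gamma',\gamma')\,dr.\nonumber
\end{align}
Taking $W=X$, we obtain
\[
\Box d_q(q)=\frac\ell2-(n-1)-\int_0^1(1-\chi^2)Ric(\gamma',\gamma')\,dr+\langle X-\dot p,\gamma'(0)\rangle\geq\frac\ell2-C.
\]
The constant $C$ is independent of $q$ because $\{d\leq1\}$ is compact.

We now glue the barriers by Richberg's method (cf.\ \cite[Chapter I, \S5]{demailly}). Let $\Omega=\{d>2\}$. In coordinates $z$ on $\T$ centered at $q\in\Omega$, put
\[
e_q=d_q+a\big(|z|^2-b^2/2\big),\qquad \epsilon_q=ab^2/4,\qquad B_q=\{|z|<b\}.
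\]
If first $a>0$ and then $b>0$ are chosen small, then $\overline B_q\subset\Omega$, and on $\overline B_q$ we have
\[
|e_q-d|+\epsilon_q<1,\qquad|\nabla e_q|\leq2,\qquad\Box e_q\geq d/2-C-1.
\]
Also $e_q-\epsilon_q>d$ on $\partial B_q$, while $e_q+\epsilon_q<d$ on a neighborhood $B_q'\subset B_q$ of $q$. If the balls are small enough, we can select points $q_i$ such that the $B_{q_i}'$ cover $\Omega$ and the $\overline B_{q_i}$ are locally finite in $\Omega$.

Let $t_i$ be independent random variables with smooth densities supported in $[-\epsilon_{q_i},\epsilon_{q_i}]$. For $q\in\Omega$, let $\tilde d(q)$ be the expectation of $\min\{e_{q_i}(q)+t_i:q\in B_{q_i}\}$. This minimum is less than $d(q)$, so the index $i$ never realizes it near $\partial B_{q_i}$. Hence $\tilde d$ is locally a smooth concave function of finitely many $e_{q_i}$, whose partial derivatives are nonnegative and sum to $1$. It follows that on $\Omega$
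\[
|\tilde d-d|\leq1,\qquad|\nabla\tilde d|\leq2,\qquad\Box\tilde d\geq d/2-C-1.
\]
Finally, take a smooth function $\beta$ with $0\leq\beta'\leq1$, equal to $5$ on $(-\infty,4]$ and to the identity on $[6,\infty)$. Set $\rho=\beta(\tilde d)$ on $\Omega$ and $\rho=5$ elsewhere.
\end{proof}

Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,1]$, $\zeta=0$ on $[2,\infty)$, and $(\zeta')^2\leq C\zeta$. For large $A$, the compactly supported function $\eta_A=\zeta(\rho/A)$ satisfies
\begin{equation}\label{cutoff}
\Box\eta_A\leq CA^{-2},\qquad|\nabla\eta_A|^2\leq CA^{-2}\eta_A.
\end{equation}
The next lemma is the localized maximum principle of Chen \cite{chen}, adapted to $\T$.

\begin{Lemma}\label{maximum}
Let $c>0$ and $B\geq0$. If $v\in C^\infty(\T)$ satisfies $\Box v\leq B-cv^2$ wherever $v>0$, then $v\leq\sqrt{B/c}$. In particular, $R\geq0$.
\end{Lemma}

\begin{proof}
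At a positive maximum of $\eta_Av$ we have, by (\ref{cutoff}),
\[
0\leq\eta_A\Box(\eta_Av)=\eta_A^2\Box v+\eta_Av\Box\eta_A+2v|\nabla\eta_A|^2\leq B-c(\eta_Av)^2+CA^{-2}\eta_Av.
\]
Let $A\to\infty$. For the last assertion, apply this to $v=-R$ with $B=0$ and $c=2/n$, using (\ref{scalar}).
\end{proof}

Next we regard $\rho$ as a Lyapunov function and produce an invariant measure, as in Khasminskii's criterion. For shrinking solitons the existence of such a measure appears in \cite[Example 7.3]{pps}.

\begin{Lemma}\label{measure}
There is a smooth function $f$ on $\T$ such that $\Box^*e^{-f}=0$ and $d\nu:=e^{-f}dg(s)ds$ is a probability measure.
\end{Lemma}

\begin{proof}
For $F\in C_c(\T)$ define
\[
\mathcal P(F)=\inf_{v\in C_c^\infty(\T)}\ \sup_\T\,(F+\Box v).
\]
Since $\Box v\geq0$ at a maximum point of $v$, we have $\inf F\leq\mathcal P(F)\leq\sup F$, and $\mathcal P$ is sublinear. Choose $F_0\in C_c(\T)$ with $F_0+\Box\rho\geq1$. For any $v\in C_c^\infty(\T)$ we have $\Box v\geq\Box\rho$ at a minimum point of $\rho-v$. Thus $\mathcal P(F_0)\geq1$.

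By the Hahn--Banach theorem there is a linear functional $\Lambda\leq\mathcal P$ with $\Lambda(F_0)\geq1$. Since $\Lambda(F)\leq\sup F$, it is given by a nonzero finite positive measure. Since $\mathcal P(\pm\Box v)\leq0$, this measure annihilates $\Box v$ for all $v\in C_c^\infty(\T)$. By parabolic regularity it has a smooth density $u\geq0$ with $\Box^*u=0$. If $u$ vanished at a point, it would vanish at all later times by the strong maximum principle, and hence everywhere by periodicity. So $u>0$. Normalize $u$ and set $f=-\log u$.
\end{proof}

Fix any $f$ as in Lemma \ref{measure}. It satisfies
\begin{equation}\label{feq}
Df=-\Delta f+|\nabla f|^2-R+\tfrac n2.
\end{equation}
Moreover $\int\Box v\,d\nu=0$ whenever $v$ is smooth and constant outside a compact set. For more general $v$ we have an inequality.

\begin{Lemma}\label{super}
Let $v\in C^\infty(\T)$ and $G\in C(\T)$ be bounded from below. If $\Box v\geq G$, then $\int G\,d\nu\leq0$.
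\end{Lemma}

\begin{proof}
Let $b$ be a primitive of $\zeta$, so that $b$ is concave and is constant on $[2,\infty)$. The function $v_A=A\,b(v/A+\rho/A^2)$ is constant outside a compact set. Since $\Box\rho\geq-C$,
\[
0=\int\Box v_A\,d\nu\geq\int\zeta\big(v/A+\rho/A^2\big)(G-C/A)\,d\nu.
\]
Let $A\to\infty$ and apply Fatou's lemma.
\end{proof}

\begin{Lemma}\label{energy}
We have $\int(|\nabla f|^2+R)\,d\nu=\frac n2$. In particular, $|\nabla f|^2$ and $R$ are $\nu$-integrable.
\end{Lemma}

\begin{proof}
For $B\geq2$ let $b(r)=B\arctan(r/B)$. Then $b$ is bounded, $|b''|\leq b'/B$, and $b'\nearrow1$ as $B\to\infty$. By (\ref{feq}),
\[
e^f\,\Box^*\big(b(f)e^{-f}\big)=(b'-b'')|\nabla f|^2+b'R-\tfrac n2b',
\]
where $b'$ and $b''$ are evaluated at $f$. Hence
\[
\int\eta_A\Big((b'-b'')|\nabla f|^2+b'R-\tfrac n2b'\Big)d\nu=\int b(f)\,\Box\eta_A\,d\nu.
\]
Since $\int\Box\eta_A\,d\nu=0$, (\ref{cutoff}) gives $\int|\Box\eta_A|\,d\nu\leq CA^{-2}$. As $R\geq0$, we may let $A\to\infty$ by monotone convergence, and we find
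\[
\Big(1-\frac1B\Big)\int b'(|\nabla f|^2+R)\,d\nu\leq\frac n2\int b'\,d\nu\leq\Big(1+\frac1B\Big)\int b'(|\nabla f|^2+R)\,d\nu.
\]
Now let $B\to\infty$.
\end{proof}

\section{Proof of the main theorem}

We keep the notation of Section 2. Let $Y$ be a smooth compactly supported $1$-form on $\T$, and consider the equation
\begin{equation}\label{hodge}
DZ=\Delta Z-Ric(Z)+Y
\end{equation}
for a $1$-form $Z$. The operator $\Delta-Ric$ is the Hodge Laplacian, which commutes with the divergence. By the contracted Bianchi identity, the variation of the connection does not contribute to $D\dv Z$. Thus any solution satisfies
\begin{align}
\Box|Z|^2&=-2|\nabla Z|^2-|Z|^2+2\langle Y,Z\rangle,\label{norm}\\
\Box\dv Z&=2\langle Ric,\nabla Z\rangle-\dv Z+\dv Y.\label{div}
\end{align}

\begin{Lemma}\label{form}
Equation (\ref{hodge}) has a smooth bounded solution on $\T$.
\end{Lemma}

\begin{proof}
Lift $Y$ to $M\times\R$ and exhaust $M$ by smooth precompact domains $\Omega_j$. Choose cutoff functions $0\leq\chi_j\leq1$, compactly supported in $\Omega_j\times(-j,\infty)$, which are eventually equal to $1$ on each compact set. Solve (\ref{hodge}) on $\Omega_j\times[-j,\infty)$ with source $\chi_jY$ and zero initial and boundary values. By (\ref{norm}) and the maximum principle, the solutions are bounded by $2\sup|Y|$. By interior estimates, a subsequence converges to a solution $Z$ on $M\times\R$ with the same bound. The averages $\frac1m\sum_{i=1}^m(\Theta^i)^*Z$ are again solutions with this bound, and a subsequence of them converges to a $\Theta$-invariant solution.
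\end{proof}

For a $1$-form $Z$, define
\[
Q(Z)=R+2\dv Z-|Z|^2,\qquad S(Z)=Ric+\nabla Z-\tfrac12g.
\]
The tensor $S(Z)$ need not be symmetric. The evolution of $Q$ under the homogeneous heat equation appears in \cite{streets} for exact forms and in \cite{huangpeng} in general. If $Z$ solves (\ref{hodge}), then (\ref{scalar}), (\ref{norm}) and (\ref{div}) give
\[
\Box Q(Z)=2|Ric+\nabla Z|^2-Q(Z)+2\dv Y-2\langle Y,Z\rangle.
\]
Since $2|Ric+\nabla Z|^2=2|S(Z)|^2+2R+2\dv Z-\frac n2$, this becomes
\begin{equation}\label{key}
\Box Q(Z)=2|S(Z)|^2+|Z-Y|^2+Q(Y)-\tfrac n2.
\end{equation}

\begin{Proposition}\label{rigidity}
For any periodic flow and any $f$ as in Lemma \ref{measure}, we have $Ric+\nabla^2f=\frac12g$. The time-dependent vector field $U=X-\nabla f$ is complete and satisfies
\begin{equation}\label{transport}
\partial_sg+\Lie_Ug=0,\qquad\partial_sf+Uf=0.
\end{equation}
\end{Proposition}

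\begin{proof}
Let $Y$ be as above and let $Z$ be given by Lemma \ref{form}. For $\epsilon\in(0,1)$ put $v=Q(Z)+\epsilon R$. By (\ref{key}) and (\ref{scalar}),
\[
\Box v=G+2\epsilon|Ric|^2,\qquad\text{where}\quad G=2|S(Z)|^2+|Z-Y|^2+Q(Y)-\epsilon R-\tfrac n2.
\]
Since $R\geq0$ and $Y$ has compact support, $G\geq2|S(Z)|^2-C$. On the other hand,
\[
v=2\tr S(Z)+n-(1-\epsilon)R-|Z|^2
\]
and $Z$ is bounded, so $v^2\leq C(|S(Z)|^2+|Ric|^2+1)$. Therefore $\Box v\geq cv^2-C$ for some $c>0$ depending on $\epsilon$. Lemma \ref{maximum}, applied to $-v$, shows that $v$ is bounded from below. Lemma \ref{super} then gives $\int G\,d\nu\leq0$.

By integration by parts and Lemma \ref{energy},
\[
\int Q(Y)\,d\nu=\int\big(R+2\langle Y,df\rangle-|Y|^2\big)d\nu=\frac n2-\int|Y-df|^2d\nu.
\]
As $R$ is integrable, we may let $\epsilon\to0$ to obtain
\begin{equation}\label{estimate}
\int\big(2|S(Z)|^2+|Z-Y|^2\big)d\nu\leq\int|Y-df|^2d\nu.
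\end{equation}
Now take $Y_j=\eta_j\,df$, with corresponding solutions $Z_j$. Then $Y_j\to df$ in $L^2(\nu)$ by Lemma \ref{energy}. By (\ref{estimate}), $Z_j\to df$ and $S(Z_j)\to0$ in $L^2(\nu)$, and hence in the sense of distributions. We conclude that $S(df)=0$, that is, $Ric+\nabla^2f=\frac12g$.

Together with (\ref{flow}), this gives the first equation in (\ref{transport}). Its trace, inserted in (\ref{feq}), gives $Df=|\nabla f|^2$, which is the second.

Finally, let $x(s)$ be an integral curve of $U$. Wherever the locally Lipschitz function $d(x(s),s)$ is differentiable and greater than $2$, its derivative equals that of the upper barrier $d_q(x(s),s)$. By (\ref{first}) and (\ref{transport}), this derivative is $\langle U-\dot p,\gamma'(0)\rangle$. It is uniformly bounded, since $|U-\dot p|$ evaluated at $(p(s),s)$ is periodic in $s$. As $d$ is proper, $x(s)$ stays in a compact set on bounded time intervals. Thus $U$ is complete.
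\end{proof}

The two theorems on the shrinking case now follow.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P=-\log\alpha$, $\psi=\phi^{-1}$, and $\tilde g(s)=e^sg(-e^{-s})$ for $s\in[0,P]$. Then $\partial_s\tilde g=\tilde g-2Ric(\tilde g)$ and $\tilde g(P)=\psi^*\tilde g(0)$. Following Lu and Zheng \cite{luzheng}, we extend $\tilde g$ to all $s\in\R$ by $\tilde g(s+P)=\psi^*\tilde g(s)$. The extension is smooth, as observed in \cite{chengzhang}: the equation expresses every one-sided $s$-derivative of $\tilde g$ as a natural differential operator applied to the time slice, so the derivatives from the two sides agree at each junction. Hence $\tilde g$ is a periodic flow with $X=0$.

Apply Proposition \ref{rigidity} and let $\Psi_s$ be the flow of $U=-\nabla f$, with $\Psi_0=\mathrm{id}$. By (\ref{transport}), $\Psi_s^*\tilde g(s)=\tilde g(0)$ and $\Psi_s^*f(s)=f(0)$. Consequently $\Phi_s:=\Psi_s^{-1}$ satisfies
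\[
\partial_s\Phi_s=\big(\Psi_s^*\nabla^{\tilde g(s)}f(s)\big)\circ\Phi_s=\big(\nabla^{\tilde g(0)}f(0)\big)\circ\Phi_s.
\]
So $\Phi_s$ is the flow of the gradient of $f(0)$, and $\tilde g(s)=\Phi_s^*\tilde g(0)$. This is the asserted formula for $g(t)$, with potential $f(0)$. At $s=P$, periodicity gives $\Phi_P^*\tilde g(0)=\psi^*\tilde g(0)$ and $\Phi_P^*f(0)=\psi^*f(0)$. Hence $\Phi_P\circ\phi$ preserves both $g(-1)$ and $f(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{soliton}]
The constant family $(g,X)$ is a periodic flow with $P=1$ and $\psi=\mathrm{id}$. After averaging $e^{-f}$ over $s$, we may assume that the function $f$ in Lemma \ref{measure} is independent of $s$. Proposition \ref{rigidity} shows that $Ric+\nabla^2f=\frac12g$, and that $U=X-\nabla f$ is a complete Killing field with $Uf=0$. In particular $[U,\nabla f]=0$. The gradient of the potential of a complete gradient soliton is a complete vector field by \cite{zhzhang}. Hence $X$ is a sum of two commuting complete vector fields, and is complete.
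\end{proof}

\section{The steady case}

We perturb the product of the Bryant soliton and the Riemannian Schwarzschild manifold. The second factor is linearly unstable, as discovered by Gross, Perry and Yaffe \cite{gpy}; Takahashi \cite{takahashi} used this to construct an ancient solution. On the product, the unstable mode grows while the soliton field carries it from infinity to the tip. This yields linearized solutions that are periodic in time and decay in space.

We write $Rm(h)_{ij}=R_{ikjl}h_{kl}$, with the sign for which $Rm(g)=Ric$. The Lichnerowicz Laplacian is $\Delta_Lh=\Delta h+2Rm(h)-Ric\circ h-h\circ Ric$, and $\Delta_f=\Delta-\nabla_{\nabla f}$.

\medskip
\noindent\textbf{The two factors.} Let $\Sigma=(\R^3,dr^2+a(r)^2g_{S^2},f)$ be the Bryant soliton, with tip $o$. We use the following facts (see \cite[Chapter 1]{chow}). The potential is radial, and
\[
Ric+\nabla^2f=0,\qquad R+|\nabla f|^2=1,\qquad f(o)=0,\qquad f'(r)<0\ \text{ for }r>0.
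\]
The radial and spherical sectional curvatures $K_1$ and $K_2$ are positive. As $r\to\infty$, $a^2$ grows linearly, $a'/a\to0$, $R\to0$, and $K_1/K_2\to0$. As on any steady gradient soliton, $\nabla R=2Ric(\nabla f)$, $\Delta_fR=-2|Ric|^2$, and $\Delta_fe^f=-Re^f$.

The eigenvalues of $Rm$ on symmetric $2$-tensors of $\Sigma$ are $-K_1$, $-K_2$, and the two roots of $x^2-K_2x-2K_1^2$. The positive number $\sigma=|Ric|^2/R=K_2+3K_1^2/(2K_1+K_2)$ satisfies
\[
\sigma^2-K_2\sigma-2K_1^2=\frac{K_1^2(K_1-K_2)^2}{(2K_1+K_2)^2}\geq0,\qquad\frac R2-\sigma=\frac{K_1(K_1+2K_2)}{2K_1+K_2}>0.
\]
In particular $\langle Rm(h),h\rangle\leq\sigma|h|^2$, which is a special case of an inequality of Anderson and Chow \cite{andersonchow}. The function $u=(Re^f)^{1/2}$ satisfies
\[
-\frac{\Delta_fu}{u}=2\sigma+V,\qquad\text{where}\quad V=\frac R2-\sigma+\frac14|\nabla\log R-\nabla f|^2>0.
\]
Since $\nabla\log R=4K_1\nabla f/R\to0$, we have $V\to\frac14$ at infinity. The Hardy inequality associated with the positive function $u$ reads
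\begin{equation}\label{hardy}
\int_\Sigma|\nabla v|^2e^{-f}\geq\int_\Sigma(2\sigma+V)v^2e^{-f}
\end{equation}
for compactly supported Lipschitz functions $v$. Fix $\delta\in(0,\frac14)$ with $\delta\leq\inf V$.

Let $N=\R^2\times S^2$ carry the complete Ricci-flat Schwarzschild metric
\[
g_N=(1-z^{-1})d\tau^2+(1-z^{-1})^{-1}dz^2+z^2g_{S^2},\qquad z\geq1,\quad\tau\in\R/4\pi\mathbb Z.
\]
The planes tangent to $\R^2$ or to $S^2$ have curvature $z^{-3}$, and the mixed planes have curvature $-\frac12z^{-3}$. The tensor $E=g_N-2z^2g_{S^2}$ satisfies $|E|^2=4$, $Rm(E)=2z^{-3}E$, and $|\nabla E|^2=16(1-z^{-1})z^{-2}$. So for $h=z^{-3}E$,
\[
\int_N\big(|\nabla h|^2-2\langle Rm(h),h\rangle\big)=16\pi^2\int_1^\infty(52z^{-6}-68z^{-7})\,dz<0.
\]
Thus the top $\mu$ of the $L^2$-spectrum of $\Delta_L=\Delta+2Rm$ on $N$ is positive. It is an eigenvalue because $Rm\to0$ at infinity. Let $k\neq0$ be a real symmetric eigentensor; all its derivatives lie in $L^2$. Since $N$ is Ricci-flat, $\tr k$ and $\dv k$ are $L^2$ eigensections of the nonpositive operator $\Delta$ with eigenvalue $\mu$. Hence $\tr k=0$ and $\dv k=0$. We scale $g_N$ so that
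\[
\mu=\tfrac23\delta.
\]

\medskip
\noindent\textbf{The linear problem.} Let $\bar g$ be the product metric on $M=\Sigma\times N$. From now on $\nabla$, $\Delta$ and norms refer to $\bar g$. This metric has positive injectivity radius, and its curvature is bounded together with all derivatives. So the Sobolev space $H^j$ of tensors is the domain of $(1-\Delta)^{j/2}$, $H^{10}$ is closed under products, and $H^{11}\subset C^7$. Consider the Ricci--DeTurck equation
\begin{equation}\label{deturck}
\partial_tg=-2Ric(g)+\Lie_{W-\nabla f}\,g,\qquad W^m=g^{ij}\big(\Gamma_{ij}^m(g)-\Gamma_{ij}^m(\bar g)\big),
\end{equation}
of which $\bar g$ is a stationary solution. For $g=\bar g+h$ it takes the form (see \cite[Lemma 2.1]{shi})
\begin{equation}\label{perturb}
\partial_th-Lh=\mathcal N(h),\qquad Lh=\Delta_Lh-\Lie_{\nabla f}h=\Delta_fh+2Rm(h).
\end{equation}
Here $\mathcal N(h)$ is a sum of contractions $h*\nabla^2h$, $\nabla h*\nabla h$ and $Rm*h*h$, with coefficients depending smoothly on $h$ for $|h|$ small.

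Let $\theta$ be a smooth function of $-f$ that vanishes for $-f\leq A$, and whose derivative lies in $[0,\frac12-\delta]$ and equals $\frac12-\delta$ for $-f\geq A+1$. Since $\frac14-(\frac12-\delta)^2>\frac34\delta$, we can fix $A$ so large that
\begin{equation}\label{gap}
V-|\nabla\theta|^2\geq\tfrac34\delta\quad\text{on }\Sigma.
\end{equation}
The weight $w=e^{-f/2-\theta}$ satisfies $1\leq w\leq Ce^{\delta r}$, and all derivatives of $\log w$ of positive order are bounded. For $\omega>0$ let $I=\R/\frac{2\pi}\omega\mathbb Z$, and define spaces of time-periodic symmetric $2$-tensors by
\[
\mathcal X_b=w^{-b}\big(L^2(I;H^{12})\cap H^1(I;H^{10})\big),\qquad\mathcal Y=w^{-1}L^2(I;H^{10}).
\]
Then $\mathcal X_1\subset\mathcal X_{1/2}\subset w^{-1/2}C^0(I;H^{11})$ continuously.

\begin{Lemma}\label{iso}
The operator $\partial_t-L:\mathcal X_1\to\mathcal Y$ is an isomorphism.
\end{Lemma}

\begin{proof}
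Let $h$ be a compactly supported complex symmetric $2$-tensor on $M$. The operator $Rm$ is the sum of $Rm_\Sigma$, acting on the $\Sigma\Sigma$ block of $h$, and $Rm_N$, acting on the $NN$ block. Use Kato's inequality and (\ref{hardy}) on each copy of $\Sigma$, and the definition of $\mu$ on each copy of $N$. This gives
\[
\int_M\big(|\nabla h|^2-2\langle Rm(h),h\rangle\big)e^{-f}\geq\int_M(V-\mu)|h|^2e^{-f}.
\]
Applying this to $\tilde h=e^{-\theta}h$ and using (\ref{gap}), we get
\[
-\re\int_M\langle Lh,h\rangle w^2=\int_M\big(|\nabla\tilde h|^2-2\langle Rm(\tilde h),\tilde h\rangle-|\nabla\theta|^2|\tilde h|^2\big)e^{-f}\geq\frac\delta{12}\int_M|h|^2w^2.
\]
The operator $\tilde L=wLw^{-1}$ differs from $\Delta$ by a first order operator whose coefficients are bounded with all derivatives. The last inequality and G\aa rding's inequality show that $i\lambda-\tilde L$ is coercive on $H^1$, uniformly in $\lambda\in\R$. By the Lax--Milgram theorem, for $F\in L^2$ the equation $(i\lambda-\tilde L)h=F$ has a unique solution in $H^1$, and $\|h\|_{H^1}\leq C\|F\|_{L^2}$.

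Write the equation as $(i\lambda+1-\Delta)h=F+h+(\tilde L-\Delta)h$. The spectral theorem for $\Delta$ and induction on $j$ give
\[
\|h\|_{H^{j+2}}+|\lambda|\,\|h\|_{H^j}\leq C_j\|F\|_{H^j},
\]
with $C_j$ independent of $\lambda$. The lemma follows by Fourier expansion in $t$.
\end{proof}

In the larger space $\mathcal X_{1/2}$ the operator has a kernel. For $\omega=0$, the roots $-\frac12\pm\sqrt{\frac14-\mu}$ of $\xi^2+\xi+\mu-i\omega$ are less than $-\mu$. Fix $\omega>0$ so small that both roots still have real part less than $-\mu$. Let $l\in\{0,1\}$, and consider the spherical harmonics $Y_0=1$ and $Y_1=(x_1+ix_2)/|x|$ on $\Sigma=\R^3$. For $\varphi=y(r)Y_l$, the equation $\Delta_f\varphi+\mu\varphi=i\omega\varphi$ reads
\[
y''+\Big(\frac{2a'}a-f'\Big)y'+\Big(\mu-i\omega-\frac{l(l+1)}{a^2}\Big)y=0.
\]
The solution with $y\sim r^l$ at $r=0$ gives a smooth function $\varphi$ on $\Sigma$. As $r\to\infty$, the coefficients converge to those of $y''+y'+(\mu-i\omega)y=0$. Gronwall's inequality therefore gives $\varphi=O(e^{-\mu r})$, and elliptic estimates give the same decay for all derivatives. Since $\mu>\delta/2$, the tensor
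\[
h_0=\re(e^{i\omega t}\varphi)\,k
\]
belongs to $\mathcal X_{1/2}$, and it solves $\partial_th_0=Lh_0$.

\begin{proof}[Proof of Theorem \ref{steady}]
We first treat $n=7$. In each term of $w\mathcal N(h)$, we assign a weight $w^{1/2}$ to each of the two displayed factors involving $h$. Since $H^{10}$ is closed under products, we obtain
\[
\|\mathcal N(h)-\mathcal N(h')\|_{\mathcal Y}\leq C\big(\|h\|_{\mathcal X_{1/2}}+\|h'\|_{\mathcal X_{1/2}}\big)\|h-h'\|_{\mathcal X_{1/2}}
\]
for $h,h'$ near $0$ in $\mathcal X_{1/2}$. With the inverse given by Lemma \ref{iso}, the map
\begin{equation}\label{contraction}
h\mapsto\epsilon h_0+(\partial_t-L)^{-1}\mathcal N(h)
\end{equation}
is a contraction of the ball of radius $2\epsilon\|h_0\|_{\mathcal X_{1/2}}$ in $\mathcal X_{1/2}$, for all small $\epsilon>0$. Its fixed point solves (\ref{perturb}) and is smooth by parabolic regularity. We thus have a time-periodic solution of (\ref{deturck}) with
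\[
g_\epsilon(t)=\bar g+\epsilon h_0(t)+O(\epsilon^2)\quad\text{in }C^7,
\]
uniformly on $M\times I$. These metrics are complete and have uniformly bounded curvature. The field $\nabla f-W$ is bounded, and pulling $g_\epsilon(t)$ back by its flow gives a steady breather.

The tensor $h_0$ is trace-free and divergence-free, so the linearization of $Ric$ in the direction $h_0$ is $-\frac12\Delta_Lh_0$. Therefore, uniformly in $C^1$,
\begin{equation}\label{ricci}
Ric(g_\epsilon(t))=Ric(\bar g)-\frac\epsilon2\re(e^{i\omega t}\chi)\,k+O(\epsilon^2),
\end{equation}
where $\chi=\Delta\varphi+\mu\varphi=i\omega\varphi+f'\partial_r\varphi$. Note that $Ric(\bar g)\geq0$, and that $Ric(\bar g)(v,\cdot)=0$ for $v\in TN$.

(a) Take $l=0$, so that $\chi(o)=i\omega$. Since $k$ is nonzero and trace-free, there is a unit vector $v_0\in TN$ with $k(v_0,v_0)=-2\kappa<0$. The scalar curvature of $\Sigma$ attains its maximum $1$ only at $o$ and tends to $0$ at infinity. So we can fix $\beta\in(0,\frac12)$ such that $|\re\chi|\sup|k|\leq\omega\kappa$ on $\{R(\bar g)\geq1-2\beta\}$. The quantity
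\[
m(g)=\inf\left\{\frac{Ric_g(v,v)}{\sup R_g}\ :\ v\in T_xM,\ |v|_g=1,\ R_g(x)\geq(1-\beta)\sup R_g\right\}
\]
is invariant under diffeomorphisms and scalings. We have $R(g_\epsilon(t))=R(\bar g)+O(\epsilon)$. Hence (\ref{ricci}) gives
\[
m(g_\epsilon(0))\geq-\tfrac12\epsilon\omega\kappa-C\epsilon^2,\qquad m\big(g_\epsilon(\tfrac\pi{2\omega})\big)\leq-\epsilon\omega\kappa+C\epsilon^2,
\]
where the second bound comes from $v_0$, placed in $\{o\}\times N$. For small $\epsilon$ these two time slices are not homothetic.

(b) Take $l=1$. Let $\mathcal R_t$ be the rotations of $\Sigma$ with $\mathcal R_t^*Y_1=e^{it}Y_1$, and let $J$ be their generator. For each $t'$, the transformation $h(\cdot)\mapsto\mathcal R_{-\omega t'}^*h(\cdot+t')$ is an isometry of $\mathcal X_{1/2}$ that fixes $h_0$ and commutes with (\ref{contraction}). By uniqueness of the fixed point, $g_\epsilon(t)=\mathcal R_{\omega t}^*g_\epsilon(0)$. Then (\ref{deturck}) says that $g_\epsilon:=g_\epsilon(0)$ is a steady soliton with vector field $X_\epsilon=\nabla f+\omega J-W$.

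Suppose that, along a sequence $\epsilon\to0$, the metric $g_\epsilon$ is a gradient steady soliton with potential $F_\epsilon$. Put $V_\epsilon=\nabla^{g_\epsilon}F_\epsilon-\nabla f$. By the two soliton equations, $\nabla^{g_\epsilon}V_\epsilon\to0$ uniformly. Fix $q\in M$. If $|V_\epsilon|(q)$ did not tend to $0$, a subsequence of $V_\epsilon/|V_\epsilon|(q)$ would converge to a nonzero parallel vector field of $\bar g$. This is impossible, because no nonzero vector is annihilated by the curvature tensor of $\Sigma\times N$. Hence $V_\epsilon\to0$ in $C^1_{loc}$, and the $g_\epsilon$-Killing fields $U_\epsilon=X_\epsilon-\nabla^{g_\epsilon}F_\epsilon$ converge to $\omega J$ in $C^1_{loc}$.

Now $\Lie_{U_\epsilon}Ric(g_\epsilon)=0$, while $\Lie_URic(\bar g)$ vanishes on $TN\times TN$ for every vector field $U$. Apply $\Lie_{U_\epsilon}$ to (\ref{ricci}) at $t=0$, restrict to $TN\times TN$, divide by $\epsilon$, and let $\epsilon\to0$. This gives $J(\re\chi)=0$. Since $J\chi=i\chi$, it follows that $\chi\equiv0$, that is, $f'y'=-i\omega y$. Then $|y|$ is constant, although $y\not\equiv0$ and $y\to0$ at infinity. This contradiction shows that $g_\epsilon$ is not gradient for small $\epsilon$.

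For $n>7$, take the product with the flat $\R^{n-7}$. In (a) this replaces $m$ by $\min\{m,0\}$, which still distinguishes the two time slices. In (b) a potential on the product would restrict to a potential on the totally geodesic factor $M$.
\end{proof}

\end{document}
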